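# The distributivity numbers of the infinite powers of $\mathcal P(\omega)/\mathrm{fin}$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $\mathfrak h(\nu)$ be the distributivity number of the full $\nu$-th power of $\mathcal P(\omega)/\mathrm{fin}$. We show that, on the cardinals below the tower number $\mathfrak t$, the function $\mathfrak h(\cdot)$ can be any non-increasing function with regular values between $\mathfrak t$ and $\mathfrak c$. In particular its first drop can occur at any prescribed cardinal $\nu\ge2$, countable or not. It can also drop above $\mathfrak t$: for instance $\mathfrak h(\omega_2)<\mathfrak h(\omega_1)<\mathfrak h(\omega)$ is consistent. No large cardinals are used.

## Introduction

Write $P$ for $([\omega]^\omega,\subseteq^*)$. For a cardinal $\nu\ge1$, let $P^\nu$ be the set of all $\nu$-sequences from $P$, ordered coordinatewise. Then $\mathfrak h(\nu)$ is the least size of a family of dense open subsets of $P^\nu$ whose intersection is not dense. By homogeneity, "not dense" may be replaced by "empty". So $\mathfrak h(1)=\mathfrak h$. It is easy to see that $\mathfrak h(\nu)$ is regular, that $\mathfrak t\le\mathfrak h(\nu)\le\mathfrak c$, and that $\mathfrak h(\nu)$ is non-increasing in $\nu$.

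Balcar, Pelant and Simon [BPS] raised the question of what else can be said about this sequence. Shelah and Spinas [ShSp1] proved that $\mathfrak h(2)=\aleph_1<\mathfrak h=\aleph_2$ in the Mathias model, and in [ShSp2] they moved the drop to an arbitrary finite exponent. Their models have $\mathfrak c=\aleph_2$, and [ShSp1] asks whether the sequence can have more than two values. Brendle [Br1], [Br2] studied related distributivity numbers, using finite support iterations of Laver forcing with ultrafilters. Dow and Shelah [DSh] separated $\mathfrak h$ from neighbouring invariants by matrix iterations. We know of no earlier result separating $\mathfrak h(\nu)$ for two infinite exponents.

We treat finite and infinite exponents together.

**Theorem.** *Assume GCH. Let $\theta<\lambda$ be uncountable regular cardinals. Let $F$ be a non-increasing function, defined on the cardinals $1\le\nu<\theta$, whose values are regular cardinals in $[\theta,\lambda]$. Then there is a forcing extension with the same cofinalities in which $\mathfrak p=\mathfrak t=\theta$, $\mathfrak c=\lambda$, and:*

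1. *$\mathfrak h(\nu)=F(\nu)$ for all $1\le\nu<\theta$;*
2. *if $\theta\in\operatorname{ran}F$, then $\mathfrak h(\nu)=\theta$ for all $\nu\ge\theta$;*
3. *if $\theta\notin\operatorname{ran}F$, then $\mathfrak h(\theta)=\theta^+$ and, provided $\lambda>\theta^+$, $\mathfrak h(\nu)=\theta$ for all $\nu>\theta$.*

Thus below $\mathfrak t$ the easy restrictions are the only ones. Moreover, a non-increasing function from *all* nonzero cardinals to the uncountable regular cardinals can be realized as $\mathfrak h(\cdot)$ whenever it reaches its least value $\theta$ at an exponent below $\theta$. The configuration of [ShSp1] is the case $\theta=\aleph_1$, $\lambda=F(1)=\aleph_2$, $F(2)=\aleph_1$. Taking $\theta=\aleph_1$, $\lambda=\aleph_3$ and $F$ constantly $\aleph_3$ gives
$$\mathfrak h(\omega)=\aleph_3,\qquad \mathfrak h(\omega_1)=\aleph_2,\qquad \mathfrak h(\omega_2)=\aleph_1 .$$

One would like to realize every non-increasing function with uncountable regular values. We have neither proved nor refuted that this is possible. All our models satisfy $\mathfrak h(\mathfrak t)\le\mathfrak t^+$, and we do not know whether this inequality is a theorem of ZFC.

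Several ideas are borrowed. Our spread sequences play the role that RK-inequivalent ultrafilters have in [ShSp1] and [ShSp2]. Cutting a large ccc forcing down along finitely many chains of $\sigma$-closed substructures is the method of [GKMS]. The resulting levels are used like the rows of a matrix iteration [BlSh]. A ccc construction is itself chosen generically in [GKSW], and the promises in §3 are modelled on Hechler's forcing for an almost disjoint family [H]. The new ingredient is the amalgamation of §3, which keeps the copies of some reals centered while making the copies of others almost disjoint.

## 1. Quiet extensions and spread sequences

All Boolean algebras are complete. A $B$-name for a subset of $\omega$ is a function from $\omega$ to $B$. Complete embeddings act on names and preserve the Boolean values of Borel statements. If $A$ is a complete subalgebra of $B$, then $\pi_A(b)$, or just $\pi(b)$, is the least element of $A$ above $b$. We write $A\ast\dot Q$ also for the completion of the iteration. For a filter $U$ containing the cofinite sets, $Q(U)$ is Mathias forcing relative to $U$. It is $\sigma$-centered and adds an infinite pseudo-intersection of $U$. Ultrafilters on $\omega$ are always nonprincipal.

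A *marked algebra* is an algebra $B$ together with a set $\Delta(B)$ of names for subsets of $\omega$, called *marks*. For a finite set $E$ of marks put
$$[E;n,m]=[\![\,c\cap[n,m)=\emptyset\text{ for all }c\in E\,]\!].$$
For $a\in A$ and $b\in B$, we say that $(a,b,E)$ is *silent from $n$* (over $A$) if $a\le\pi_A(b\wedge[E;n,m])$ for all $m$. The following is immediate.

> $(\ast)$ If $(a,b,E)$ is silent from $n$, and $a'\le a$, $n'\ge n$, $E'\subseteq E$, then $(a',\,b\wedge[E';n,n'],\,E)$ is silent from $n'$.

**Definition 1.1.** $B$ is a *quiet extension* of $A$, written $A\lhd B$, if $A$ is a complete subalgebra of $B$, $\Delta(A)\subseteq\Delta(B)$, and the following holds. Given nonzero $b_\alpha\in B$ and finite $E_\alpha\subseteq\Delta(B)\setminus\Delta(A)$ for $\alpha<\omega_1$, there are an uncountable $I\subseteq\omega_1$, an $n<\omega$, and nonzero $a_\alpha\in A$ for $\alpha\in I$, such that
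$$\Big(\bigwedge_{\alpha\in J}a_\alpha,\ \bigwedge_{\alpha\in J}b_\alpha,\ \bigcup_{\alpha\in J}E_\alpha\Big)\text{ is silent from }n$$
for every nonempty finite $J\subseteq I$.

If $A\lhd B$ and $A$ is ccc, then $B$ is ccc. Applying the definition to a constant family, we see that for each single pair $(b,E)$ there is a nonzero $a$ such that $(a,b,E)$ is silent from some $n$.

**Lemma 1.2.** *(a) The relation $\lhd$ is transitive.*

*(b) Let $\delta$ be a limit ordinal, and let $\langle B_\eta:\eta\le\delta\rangle$ be an increasing chain of complete subalgebras with $B_\eta\lhd B_\zeta$ for $\eta<\zeta<\delta$. Suppose that at each limit $\zeta\le\delta$ the union of the earlier algebras is dense in $B_\zeta$, and $\Delta(B_\zeta)$ is the union of the earlier sets of marks. Then $B_\eta\lhd B_\delta$ for all $\eta<\delta$.*

*Proof:* (a) Let $A\lhd B\lhd B'$, and let pairs $(b_\alpha,E_\alpha)$ in $B'$ be given. Apply $B\lhd B'$ to the pairs $(b_\alpha,E_\alpha\setminus\Delta(B))$, obtaining $d_\alpha\in B$. Then apply $A\lhd B$ to the pairs $(d_\alpha,E_\alpha\cap\Delta(B))$, and take the larger of the two integers. This works because $\pi_A=\pi_A\circ\pi_B$, and $\pi_B(d\wedge b)=d\wedge\pi_B(b)$ for $d\in B$.

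(b) We may assume that $\eta=0$ and that each given pair $(b_\alpha,E_\alpha)$ belongs to some $B_\zeta$ with $\zeta<\delta$. If $\operatorname{cf}\delta\ne\omega_1$, uncountably many pairs belong to the same $B_\zeta$, and we are done. Otherwise, passing to a club, assume $\delta=\omega_1$.

For limit $\alpha$ put $E'_\alpha=E_\alpha\setminus\Delta(B_\alpha)$. Choose a nonzero $d_\alpha\in B_\alpha$ such that $(d_\alpha,b_\alpha,E'_\alpha)$ is silent over $B_\alpha$ from some $n_\alpha$. Shrinking $d_\alpha$, we may assume that $d_\alpha$ and $E_\alpha\cap\Delta(B_\alpha)$ belong to $B_{\beta(\alpha)}$ for some $\beta(\alpha)<\alpha$. By Fodor's lemma there is an uncountable set on which $\beta(\alpha)=\beta$ and $n_\alpha=n$ are constant. Thin it out so that $(b_\alpha,E_\alpha)$ belongs to $B_{\alpha'}$ whenever $\alpha<\alpha'$ are in it. For a finite subset $J$ of this set and any $m$,
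$$\bigwedge_{\alpha\in J}d_\alpha\le\pi_{B_\beta}\Big(\bigwedge_{\alpha\in J}b_\alpha\wedge[E'_\alpha;n,m]\Big).$$
This follows by induction on $|J|$, projecting first to $B_{\max J}$. Now finish as in (a), using $B_0\lhd B_\beta$. $\square$

**Lemma 1.3.** *Let $A$ be a marked algebra and $L$ a set.*

*(a) If $\dot Q$ names a finite support product of $\sigma$-centered forcings indexed by $L$, then $A\lhd A\ast\dot Q$, with no new marks.*

*(b) Let $y_l$, $l\in L$, be $A$-names for infinite sets. Let $B=A\ast\mathrm{Fn}(L\times\omega,2)$, and let $c_l$ name the intersection of $y_l$ with the $l$-th Cohen set. With the $c_l$ as the new marks, $A\lhd B$.*

*Proof:* Shrink each $b_\alpha$ to a pair $(a_\alpha,\dot q_\alpha)$. In (a), let $a_\alpha$ decide the support of $\dot q_\alpha$ and, for each coordinate, the index of a centered piece containing it. Pass to a $\Delta$-system with constant indices on the root. In (b), let $a_\alpha$ decide $\dot q_\alpha$. Pass to a $\Delta$-system of compatible finite functions whose domains lie in a fixed $L\times n$. Any finite union of them can be extended by zeros beyond $n$. $\square$

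Two sets $x,c\subseteq\omega$ are *apart over* a model $M$ if, for every $g\in{}^\omega\omega\cap M$, only finitely many $(m,j)\in x\times c$ satisfy both $m\le g(j)$ and $j\le g(m)$. This is preserved by taking almost subsets and finite unions. A sequence $\langle c_j:j<\nu\rangle$ is *spread over $M$* if there are pairwise almost disjoint sets $T_j$ such that $\omega\setminus T_j$ and $c_j$ are apart over $M$ for each $j$.

**Lemma 1.4.** *Suppose $\nu\le\mathfrak c^M$ and $y\in(P^\nu)^M$. In a Hechler extension of $M$ there is $y'\le y$ which is spread over $M$.*

*Proof:* Take an interval partition $\langle I_k:k<\omega\rangle$ such that for every $g\in M$ and almost all $k$ we have $g(i)<\max I_{k+1}$ for all $i\le\max I_k$. Each $y(j)$ meets almost all $I_k$. Let $\langle S_j:j<\nu\rangle$ be an almost disjoint family of infinite sets, and put
$$y'(j)=y(j)\cap\bigcup_{k\in S_j}I_{3k+1},\qquad T_j=\bigcup_{k\in S_j}(I_{3k}\cup I_{3k+1}\cup I_{3k+2}).$$
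A member of $y'(j)$ and a member of $\omega\setminus T_j$ always have a whole interval between them. Hence these two sets are apart over $M$. $\square$

## 2. Outline of the proof

**From now on $V\models$ GCH, and $\theta,\lambda,F$ are as in the Theorem.** Put
$$K_0=\operatorname{ran}F\setminus\{\lambda\},\qquad K=K_0\cup\{\theta\}.$$
These sets are finite. For $\kappa\in K_0$ let $\nu_\kappa$ be the least $\nu$ with $F(\nu)=\kappa$. Let $n_\kappa=\nu_\kappa+1$ if $\nu_\kappa$ is finite, and $n_\kappa=2$ otherwise.

If $\kappa$ is the $m$-th smallest member of $K$, counting from $1$, let $\chi_\kappa=\lambda^{+m}$. Let $X$ be the set of all $s=\langle s_\kappa:\kappa\in K\rangle$ with $s_\kappa:\kappa\to\chi_\kappa$. Its size is $\chi=\lambda^{+|K|}$.

A *level* is an element $\ell$ of $\prod_{\kappa\in K}\kappa$. Two points $s,s'\in X$ are in the same *$\ell$-class* if $s_\kappa\restriction\ell(\kappa)=s'_\kappa\restriction\ell(\kappa)$ for all $\kappa$. A function on $X$ *has level $\ell$* if it is constant on each $\ell$-class, and it is *local* if it has some level. Fewer than $\theta$ local functions always have a common level.

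A *$(\kappa,i)$-fan* is a subset of $X$ any two of whose members agree in all components other than $\kappa$, while their $\kappa$-components first differ at $i$. If $\ell(\kappa)\le i$, such a fan lies in one $\ell$-class. If $\ell(\kappa)>i$, its members lie in different $\ell$-classes.

Fix a large regular $\vartheta$ and $N\prec H(\vartheta)$ of size $\lambda$, closed under sequences of length $<\lambda$ and containing the objects above.

**Lemma 2.1.** *There is $s^*\in X$ with the following property. If $s^*\in Y\in N$, $Y\subseteq X$, $\kappa\in K$ and $i<\kappa$, then $Y$ contains an uncountable $(\kappa,i)$-fan whose members agree with $s^*$ in the components other than $\kappa$ and on $s^*_\kappa\restriction i$.*

*Proof:* Choose the components of $s^*$ in decreasing order of $\kappa$, each by recursion on $i$. At step $(\kappa,i)$ consider all pairs consisting of a set $Y\in N$ and a choice of the components below $\kappa$. By GCH there are fewer than $\chi_\kappa$ such pairs. For each pair form the set of values $s_\kappa(i)$, where $s\in Y$ has these lower components and agrees with the part of $s^*$ already chosen. Choose $s^*_\kappa(i)<\chi_\kappa$ outside all those sets which are countable.

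If $s^*\in Y$, the set belonging to $Y$ and the actual lower components of $s^*$ contains $s^*_\kappa(i)$. So it is uncountable, and this gives the fan. $\square$

Fix $s^*$. For a ccc algebra $B\in N$ let
$$B^*=\{g(s^*):g\in N,\ g:X\to B\text{ is local}\}.$$
This subalgebra contains $B\cap N$ and has size at most $\lambda$. It is closed under countable joins, so it is a complete subalgebra of $B$. The sequences of fewer than $\theta$ many $B^*$-names for reals are exactly the objects $g(s^*)$, where $g\in N$ is a local function whose values are such sequences of $B$-names.

Suppose $g(s^*)$ has a property expressed in terms of local functions from $N$, such as being forced to be infinite. We may then assume that every $g(s)$ has it, by replacing $g(s)$ with a suitable default value where it fails.

A *morphism* $k:A\to B$ of marked algebras is a local family $\langle k_s:s\in X\rangle$ of complete embeddings such that $k_s[A]\lhd B$. Here $k_s[A]$ has the marks $k_s[\Delta(A)]$. Morphisms are composed pointwise, and they act on local functions by $(kg)(s)=k_s(g(s))$. A constant morphism is regarded as an inclusion.

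For $\kappa\in K_0$ and $i<\kappa$, a *test of type $(\kappa,i)$* in $B$ is a local function $\tau$ such that each $\tau(s)$ is a $\nu_\kappa$-sequence of marks, all forced to be infinite. The test is *sound* if for every $(\kappa,i)$-fan $Z$ of size $n_\kappa$,
$$\Vdash_B\ \text{“for some }j<\nu_\kappa\text{ the set }\textstyle\bigcap_{s\in Z}\tau(s)(j)\text{ is finite”.}$$
If $\tau$ is sound and $k$ has a level $\ell$ with $\ell(\kappa)\le i$, then $k\tau$ is sound. In particular, constant morphisms preserve soundness.

Fix a ccc algebra $B_0\in N$ of size $\chi$, with no marks, forcing $\mathrm{MA}+\mathfrak c=\chi$.

**Definition 2.2.** The forcing $R$ consists of the systems
$$\rho=\langle B_\alpha,k_{\alpha\beta},\tau_\alpha:\alpha\le\beta\le\gamma\rangle\in N,\qquad\gamma<\lambda,$$
which satisfy (R1)–(R3). It is ordered by end-extension. We call $\gamma$ the *last index* of $\rho$.

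**(R1)** Each $B_\alpha\in H(\chi^+)$ is a ccc marked algebra, and $B_0$ is the algebra fixed above. The $k_{\alpha\beta}:B_\alpha\to B_\beta$ are commuting morphisms, and $k_{\alpha\alpha}$ is the identity.

**(R2)** Each $\tau_\beta$ is either absent or a test in $B_\beta$ with a specified type. In the second case, for all $\alpha<\beta$ and $s\in X$, no entry of $\tau_\beta(s)$ lies in $k_{\alpha\beta,s}[\Delta(B_\alpha)]$, and $\tau_\beta(s)$ is forced to be spread over $V^{k_{\alpha\beta,s}[B_\alpha]}$.

**(R3)** Each $\beta\le\gamma$ has a *guarantee*. This is an $\ell\in\prod_{\kappa\in K_0}\kappa$ such that $k_{\alpha\beta}\tau_\alpha$ is sound whenever $\alpha\le\beta$ and $\tau_\alpha$ has type $(\kappa,i)$ with $i\ge\ell(\kappa)$.

A condition can be extended by any quiet extension of its last algebra lying in $N\cap H(\chi^+)$, using a constant morphism and no test. All our constructions preserve size at most $\chi$, since $\chi^{\aleph_0}=\chi$. They start from data in $N$, and by elementarity we always carry them out in $N$.

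**Proposition 2.3.** *$R$ adds no sequences of ordinals of length $<\lambda$. For each $\alpha<\lambda$, the conditions with last index at least $\alpha$ are dense.*

As $|R|\le\lambda$, it follows that $R$ preserves cofinalities. Let $H$ be $R$-generic. It gives a system of length $\lambda$. The map $k_{\alpha\beta,s^*}$ embeds $B_\alpha^*$ completely into $B_\beta^*$, and we treat it as an inclusion. In $V[H]$ put
$$\mathbb B=\bigcup_{\alpha<\lambda}B^*_\alpha .$$
An antichain of size $\aleph_1$ would lie in one $B^*_\alpha$ and belong to $V$. So $\mathbb B$ is a complete ccc algebra of size at most $\lambda$. Likewise, each $\mathbb B$-name for a sequence of fewer than $\lambda$ reals can be taken to be a $B_\alpha^*$-name belonging to $V$, for some $\alpha<\lambda$.

Let $G$ be $\mathbb B$-generic over $V[H]$, and put $G_\alpha=G\cap B^*_\alpha$. **Our model is $W=V[H][G]$.**

**Proposition 2.4.** *In $W$:*

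*(a) there are Cohen reals over each $V[G_\alpha]$, and $\mathfrak c=\lambda$;*

*(b) $\mathfrak p\ge\theta$;*

*(c) $\mathfrak h(\nu)\ge F(\nu)$ for $1\le\nu<\theta$;*

*(d) if $\theta\notin\operatorname{ran}F$, then $\mathfrak h(\theta)>\theta$.*

**Proposition 2.5.** *In $W$:*

*(a) $\mathfrak h(\nu_\kappa)\le\kappa$ for each $\kappa\in K_0$;*

*(b) $\mathfrak t\le\theta$;*

*(c) $\mathfrak h(\theta)\le\theta^+$;*

*(d) if $\theta^+<\lambda$, then $\mathfrak h(\theta^+)\le\theta$.*

The Theorem follows from these propositions, the monotonicity of $\mathfrak h(\cdot)$, and the inequalities $\mathfrak p\le\mathfrak t\le\mathfrak h(\nu)\le\mathfrak c$.

The upper bounds come from fans: a single sequence of reals cannot lie below all the copies of a sound test along a fan. For the lower bounds we meet dense sets one at a time. After each step we amalgamate copies of the last algebra so that all copies of the chosen reals fit into ultrafilters not depending on $s$. This is compatible with soundness as long as fewer than $\nu_\kappa$ reals are involved.

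## 3. Amalgamation

In this section $A$ is a ccc marked algebra, and $A\lhd B^C$ for each $C$ in a nonempty index set $\mathcal C$. Put $\Lambda_C=\Delta(B^C)\setminus\Delta(A)$. We are also given functions $\operatorname{sel}_C:\Lambda_C\to B^C$. We read $\operatorname{sel}_C(c)$ as the Boolean value of "$c$ is selected".

A *condition* is a triple $q=(n,a,\langle(b_C,E_C):C\in\mathcal C\rangle)$ such that:

- $n<\omega$ and $0\ne a\in A$;
- $b_C\in B^C$, $E_C\subseteq\Lambda_C$ is finite, and $(b_C,E_C)=(1,\emptyset)$ outside a finite set, the *support* of $q$;
- $b_C\le\operatorname{sel}_C(c)$ for $c\in E_C$;
- $(a,b_C,E_C)$ is silent from $n$.

We put $q'\le q$ if $n'\ge n$, $a'\le a$, $b'_C\le b_C$ and $E'_C\supseteq E_C$ for all $C$, and there are pairwise disjoint sets $Z_C\subseteq[n,n')$ such that
$$b'_C\le[\![\,c\cap[n,n')\subseteq Z_C\,]\!]\qquad\text{for all }C\text{ and all }c\in E_C .$$
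This relation is transitive. Let $\widehat B$ be the completion of this forcing.

The basic way to extend $q$ is a *move at $C$*. Take $0\ne b\le b_C$, a finite $E\supseteq E_C$ whose members $b$ forces to be selected, $n'\ge n$, and $0\ne a'\le a$, such that $(a',b,E)$ is silent from $n'$. Replace $n,a,b_C,E_C$ by $n',a',b,E$. For $C'\ne C$, replace $b_{C'}$ by $b_{C'}\wedge[E_{C'};n,n']$. By $(\ast)$ the result is a condition. It extends $q$, with $Z_C=[n,n')$ and the other $Z_{C'}$ empty. If $0\ne b\le a\wedge b_C$, then by quietness a suitable $a'$ exists for all large $n'$.

It follows that $q\mapsto a\wedge b_C$ is a projection onto the nonzero elements of $B^C$. So
$$b\mapsto\bigvee\{q:a^q\wedge b^q_C\le b\}$$
embeds $B^C$ completely into $\widehat B$. These embeddings agree on $A$: for $a_0\in A$ we have $a\wedge b_C\le a_0$ iff $a\le a_0$, because $a\le\pi(b_C)$. We treat them as inclusions, and we let $\Delta(\widehat B)=\bigcup_C\Delta(B^C)$.

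**Lemma 3.1.** *(a) If $C\ne C'$, $c\in\Lambda_C$ and $c'\in\Lambda_{C'}$, then $\operatorname{sel}_C(c)\wedge\operatorname{sel}_{C'}(c')$ forces that $c\cap c'$ is finite.*

*(b) $B^C\lhd\widehat B$ for every $C$. In particular $\widehat B$ is ccc.*

*Proof:* (a) Below the given Boolean value, two moves produce a condition $q$ with $c\in E_C$ and $c'\in E_{C'}$. Every $q'\le q$ forces $c\cap c'\cap[n^q,n^{q'})=\emptyset$, and $n^{q'}$ can always be increased.

(b) Fix $C_0$. For $\alpha<\omega_1$ let conditions $q_\alpha$ and finite sets $\Gamma_\alpha\subseteq\Delta(\widehat B)\setminus\Delta(B^{C_0})$ be given. Write $\Gamma_\alpha=\bigcup_{C\ne C_0}\Gamma_{\alpha,C}$ with $\Gamma_{\alpha,C}\subseteq\Lambda_C$, almost all of them empty. Let $u_\alpha$ be a finite set containing the support of $q_\alpha$ and all $C$ with $\Gamma_{\alpha,C}\ne\emptyset$.

We first extend the $q_\alpha$ and thin out, so that they have a common $n$ and, for each $C\neq C_0$ and each nonempty finite set $J$ of remaining indices,
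$$\Big(\bigwedge_{\alpha\in J}a_\alpha,\ \bigwedge_{\alpha\in J}b_{\alpha,C},\ \bigcup_{\alpha\in J}(E_{\alpha,C}\cup\Gamma_{\alpha,C})\Big)\text{ is silent from }n.\tag{1}$$
We use only moves which leave the pair $(b_C,E_C)$ at the moving coordinate unchanged. By $(\ast)$, an instance of (1) survives if all the conditions involved make such a move at another coordinate, with the same $n'$.

For each $\alpha$ separately, move at each $C\in u_\alpha\setminus\{C_0\}$ so as to obtain (1) for $J=\{\alpha\}$. This is possible by quietness, applied to $(a_\alpha\wedge b_{\alpha,C},\,E_{\alpha,C}\cup\Gamma_{\alpha,C})$. Thin out so that $n$ is constant and the $u_\alpha$ form a $\Delta$-system. Now (1) holds for all $C\ne C_0$ outside the root. For each $C\ne C_0$ in the root in turn, apply Definition 1.1 to the whole family of pairs $(a_\alpha\wedge b_{\alpha,C},\,E_{\alpha,C}\cup\Gamma_{\alpha,C})$, and make the corresponding moves at $C$. This gives (1).

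Put $d_\alpha=a_\alpha\wedge b_{\alpha,C_0}$, a nonzero element of $B^{C_0}$. Fix $J$, an integer $m$, and a nonzero $b\le\bigwedge_Jd_\alpha$ in $B^{C_0}$. Choose $n'\ge\max(n,m)$ and $a'\ne0$ such that $(a',b,\bigcup_JE_{\alpha,C_0})$ is silent from $n'$. Then $a'\le\bigwedge_Ja_\alpha$. Define $q'$ with integer $n'$, base element $a'$, and
$$E'_C=\bigcup_JE_{\alpha,C},\qquad b'_{C_0}=b,\qquad b'_C=\bigwedge_J\big(b_{\alpha,C}\wedge[E_{\alpha,C}\cup\Gamma_{\alpha,C};n,n']\big)\quad(C\ne C_0).$$
By (1) and $(\ast)$ this is a condition. It lies below $b$, below each $q_\alpha$ with $\alpha\in J$, and below $[\bigcup_J\Gamma_\alpha;n,m]$. As $b$ and $m$ were arbitrary, $(\bigwedge_Jd_\alpha,\bigwedge_Jq_\alpha,\bigcup_J\Gamma_\alpha)$ is silent from $n$ over $B^{C_0}$. $\square$

**Lemma 3.2.** *Let $U$ be an $A$-name for an ultrafilter. Suppose that for each $C$ we have complete subalgebras $A\subseteq A^C\subseteq B^C$, an $A^C$-name $r_C$ for a pseudo-intersection of $U$, and a $B^C$-name $x_C$ for an infinite almost subset of $r_C$. Suppose that $\operatorname{sel}_C(c)$ forces $x_C$ and $c$ to be apart over $V^{A^C}$, for each $c\in\Lambda_C$. Then $\widehat B$ forces that any finitely many of the $x_C$ have infinite intersection.*

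*Proof:* Fix $C$, a finite $E\subseteq\Lambda_C$, and a nonzero $b\in B^C$ forcing that the members of $E$ are selected. For $k<\omega$ define an $A$-name $Y_k$ by
$$[\![m\in Y_k]\!]=\bigwedge_{m'<\omega}\pi_A\big(b\wedge[\![m\in x_C]\!]\wedge[E;k,m']\big).$$

**Claim.** *For every $n$ there are $k\ge n$ and a nonzero $a\le\pi(b)$ forcing $Y_k\in U$.*

*Proof of the Claim:* Otherwise take a generic $g\subseteq B^C$ containing $b$. Then $\omega\setminus Y_k\in U$ for all $k\ge n$. In $V[g\cap A]$ choose a function $f$ such that
$$\pi\big(b\wedge[\![m\in x_C]\!]\wedge[E;k,f(m)]\big)\notin g\quad\text{whenever }n\le k\le m\text{ and }m\notin Y_k.\tag{2}$$
In $V[g\cap A^C]$ choose $\varphi$ such that $r_C\cap Y_k\subseteq\varphi(k)$ for all $k\ge n$. Put $\psi(j)=\max\{j,\varphi(j+1),f(j)\}$.

Let $c$ be the union of the sets named in $E$. It is apart from $x_C$ over $V[g\cap A^C]$. So we can pick $m\in x_C\cap r_C$ with $m\ge\max(n,\varphi(n))$ such that each $j\in c$ satisfies $m>\psi(j)$ or $j>\psi(m)$.

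Let $k\ge n$ be least with $c\cap[k,m)=\emptyset$. Either $k=n$, or $k-1\in c\cap m$ and hence $m>\psi(k-1)$. In both cases $m\ge\varphi(k)$, so $m\notin Y_k$. Every $j\in c$ with $j\ge m$ exceeds $\psi(m)\ge f(m)$. Thus $b\wedge[\![m\in x_C]\!]\wedge[E;k,f(m)]\in g$, contradicting (2). $\square$

Now let a condition $q$, an integer $m_0$, and distinct $C_1,\dots,C_p$ be given. We may assume that they include the support of $q$. Put $k_0=n$ and $a_0=a$. For $j=1,\dots,p$ in turn let
$$b^j=a_{j-1}\wedge b_{C_j}\wedge[E_{C_j};n,k_{j-1}].$$
This is nonzero by silence. The Claim, applied to $b^j$ and $E_{C_j}$, gives $k_j\ge k_{j-1}$ and a nonzero $a_j\le a_{j-1}$ forcing that the corresponding set $Y^j_{k_j}$ is in $U$.

Choose $m\ge m_0$ and a nonzero $a'\le a_p$ forcing that $m$ belongs to all $p$ of these sets. Then $(a',\,b^j\wedge[\![m\in x_{C_j}]\!],\,E_{C_j})$ is silent from $k_j$. Put $n'=k_p$, keep the sets $E_C$, and let
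$$b'_{C_j}=b^j\wedge[\![m\in x_{C_j}]\!]\wedge[E_{C_j};k_j,k_p].$$
By $(\ast)$ this defines a condition. It extends $q$, with $Z_{C_j}=[k_{j-1},k_j)$, and it forces $m\in\bigcap_jx_{C_j}$. $\square$

## 4. Proof of Propositions 2.3 and 2.4

Let $\rho\in R$ have last index $\gamma$, and let $U=\langle U^l:l\in L\rangle\in N$ be a sequence of $B_\gamma$-names for ultrafilters, where $|L|\le\theta$. We denote by $\rho^U$ the extension of $\rho$ by
$$B_{\gamma+1}=B_\gamma\ast\prod_{l\in L}Q(U^l),$$
with finite support, a constant morphism, and no new marks or test. The Mathias reals are denoted by $r^l$. Their names are in $N$, so they are $B^*_{\gamma+1}$-names.

**Lemma 4.1.** *Suppose $|L|<\theta$, and $\rho'\le\rho^U$ has last index $\gamma'$. For $l\in L$ let $x^l$ be a $B^*_{\gamma'}$-name for an infinite almost subset of $r^l$. Then there is $\rho''\le\rho'$, with last index $\gamma''=\gamma'+1$, such that:*

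*(a) $k_{\gamma\gamma''}$ is constant;*

*(b) there are $B_{\gamma''}$-names $\widehat U^l\in N$ for ultrafilters such that $U^l\subseteq\widehat U^l$ and $k_{\gamma'\gamma'',s^*}(x^l)\in\widehat U^l$ are forced;*

*(c) for every guarantee $\ell$ for $\gamma$ there is a guarantee for $\gamma''$ which agrees with $\ell$ at all $\kappa\in K_0$ with $|L|<\nu_\kappa$.*

*Proof:* Write $x^l=g^l(s^*)$ with $g^l\in N$ local. We may assume that each $g^l(s)$ names an infinite almost subset of $k_{\gamma+1,\gamma',s}(r^l)$. Choose a common level $\ell'$ of $k_{\gamma+1,\gamma'}$ and the $g^l$, so large that its restriction to $K_0$ is a guarantee for $\gamma'$. Let $\mathcal C$ be the set of $\ell'$-classes.

For $C\in\mathcal C$ and $s\in C$, choose $B_{\gamma'}$-names $U^l_C$ for ultrafilters containing $g^l(s)$. Let $B^C$ be a separate copy of $B_{\gamma'}\ast\prod_lQ(U^l_C)$, with no new marks, and let $x^l_C$ name its Mathias reals. Through $k_{\gamma+1,\gamma',s}$, regard $A=B_\gamma$ and $A^C=B_{\gamma+1}$ as subalgebras of $B^C$. By Lemmas 1.2 and 1.3, $A\lhd B^C$. Put
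$$\operatorname{sel}_C(c)=[\![\,c\text{ is apart from }x^l_C\text{ over }V^{A^C}\text{ for every }l\in L\,]\!].$$

Let $B_{\gamma''}$ be the amalgam $\widehat B$ of §3. For $s\in C$ let $k_{\gamma'\gamma'',s}$ be the embedding $B_{\gamma'}\subseteq B^C\subseteq\widehat B$. By Lemma 3.1(b) this is a morphism, and it has level $\ell'$. Define the other new morphisms by composition, and add no test. The embeddings of the $B^C$ agree on $A$, which gives (a).

By Lemma 3.2, for each $l$ the sets $x^l_C$, $C\in\mathcal C$, are forced to be centered. Each is a pseudo-intersection of $U^l$. Let $\widehat U^l$ name an ultrafilter containing all of them. This gives (b).

It remains to prove (c), which also gives (R3). Let $\tau_\alpha$ have type $(\kappa,i)$. If $\alpha\le\gamma$ and $i\ge\ell(\kappa)$, its image in $B_{\gamma''}$ is sound by (a). There is no test at $\gamma+1$, so suppose $\gamma+1<\alpha\le\gamma'$. If $i\ge\ell'(\kappa)$, its image in $B_{\gamma'}$ is sound, and $k_{\gamma'\gamma''}$ preserves this. It is therefore enough to prove soundness when $i<\ell'(\kappa)$ and $|L|<\nu_\kappa$.

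Let $Z$ be a $(\kappa,i)$-fan of size $n_\kappa$. Its members lie in different classes. Take $s\in Z$, with class $C$. By (R2), the image $\langle c_j:j<\nu_\kappa\rangle$ of $\tau_\alpha(s)$ in $B^C$ consists of members of $\Lambda_C$. It is spread over $V^{A^C}$, with witnesses $T_j$ in $V^{B_{\gamma'}}$. Each $U^l_C$ contains at most one $T_j$. If $T_j\notin U^l_C$, then $x^l_C\subseteq^*\omega\setminus T_j$, so $x^l_C$ is apart from $c_j$. Hence it is forced that $c_j$ is selected for all but at most $|L|$ indices $j$.

If $\nu_\kappa$ is infinite, the two members of $Z$ therefore have a common selected index. If $\nu_\kappa$ is finite, each of the $\nu_\kappa+1$ members of $Z$ has a selected index, so again two of them share one. By Lemma 3.1(a), the two sets at that index are almost disjoint. Thus the test is sound. $\square$

We iterate this lemma. Let $\mu<\lambda$, and let $\langle L_\eta:\eta\le\mu\rangle$ be a $\subseteq$-increasing sequence of subsets of $\theta$ with $|L_\eta|<\theta$ for $\eta<\mu$. Assume:

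> $(\ast\ast)$ For every $\kappa\in K_0$, either $\mu<\kappa$, or $|L_\eta|<\nu_\kappa$ for all $\eta<\mu$.

A *run* builds descending conditions $\rho_\eta$, with last indices $\gamma_\eta$, and sequences $U_\eta=\langle U^l_\eta:l\in L_\eta\rangle\in N$ of $B_{\gamma_\eta}$-names for ultrafilters. The pair $\rho_0,U_0$ is arbitrary. At step $\eta<\mu$ we are free to choose $\rho'_\eta\le\rho_\eta^{U_\eta}$ and names $x^l_\eta\subseteq^*r^l_\eta$, $l\in L_\eta$, as in Lemma 4.1. That lemma then supplies $\rho_{\eta+1}$ and $U_{\eta+1}$. The ultrafilters at new indices $l$ are arbitrary.

**Lemma 4.2.** *Whatever choices are made, a run can be continued through all limit stages $\le\mu$ in such a way that, for $\eta<\zeta\le\mu$ and $l\in L_\eta$, the $l$-th Mathias real $r^l_\zeta$ of $\rho_\zeta^{U_\zeta}$ is forced to be almost contained in $x^l_\eta$.*

*Proof:* We maintain that the morphisms between the $B_{\gamma_\eta}$ are constant, that this chain is continuous, and that the $U^l_\eta$ increase with $\eta$. We also keep guarantees $\ell_\eta$ for $\gamma_\eta$ such that $\ell_\eta(\kappa)=\ell_0(\kappa)$ whenever $\kappa\le\mu$. By $(\ast\ast)$, Lemma 4.1 preserves all this.

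Let $\delta\le\mu$ be a limit. The sequence of the earlier $\rho_\eta$ and $U_\eta$ belongs to $N$. Put $\gamma_\delta=\sup_{\eta<\delta}\gamma_\eta$. Let $B_{\gamma_\delta}$ be the completion of the union of the $B_{\gamma_\eta}$, with the union of their marks and no test. By Lemma 1.2(b) it is a quiet extension of each of them, so it is ccc. For $\alpha<\gamma_\delta$ define $k_{\alpha\gamma_\delta}$ as $k_{\alpha\gamma_\eta}$ followed by the inclusion, for any $\eta$ with $\gamma_\eta\ge\alpha$. This is a morphism, and it does not depend on $\eta$.

Put $\ell_\delta(\kappa)=\sup_{\eta<\delta}\ell_\eta(\kappa)$. This is below $\kappa$, since either $\mu<\kappa$ or the sequence is constant. Inclusions preserve soundness, so $\ell_\delta$ is a guarantee for $\gamma_\delta$. Thus we have a condition $\rho_\delta$. Finally let $U^l_\delta$ name an ultrafilter extending all the earlier $U^l_\eta$.

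The conclusion follows because $x^l_\eta\in U^l_{\eta+1}\subseteq U^l_\zeta$. $\square$

*Proof of Proposition 2.3:* Take all $L_\eta$ empty. Then $(\ast\ast)$ holds for every $\mu<\lambda$. Given $\mu$ dense open subsets of $R$, choose $\rho'_\eta$ in the $\eta$-th one. Then $\rho_\mu\le\rho_0$ lies in all of them, and its last index is at least $\mu$. $\square$

*Proof of Proposition 2.4:* (a) Any condition can be extended by Cohen forcing. The Cohen real has a name in $N$, so it appears in $W$, and it is generic over the preceding $V[G_\alpha]$. Hence $\mathfrak c\ge\lambda$. The reverse inequality follows from $|\mathbb B|\le\lambda=\lambda^{\aleph_0}$.

(b) Let $\rho$ have last index $\gamma$, and let $g(s^*)$ be a $B^*_\gamma$-name for a centered family of fewer than $\theta$ sets. We may assume that every $g(s)$ names a centered family. Fix a level of $g$. Extend $\rho$ by the finite support product, over all classes $C$ of that level, of the Mathias forcings for the filters generated by the families $g(s)$, $s\in C$. The function sending $s$ to the name of the Mathias real of its class is local and lies in $N$. Its value at $s^*$ is a $B^*_{\gamma+1}$-name for a pseudo-intersection of $g(s^*)$. Now (b) follows by density.

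(c) Let $\mu<F(\nu)$, and put $L_\eta=\nu$ for all $\eta$. If $\nu_\kappa\le\nu$, then $\kappa\ge F(\nu)>\mu$. So $(\ast\ast)$ holds.

Let $\rho_0$ force that $D_\eta$, $\eta<\mu$, are $\mathbb B$-names for dense open subsets of $P^\nu$. At step $\eta$, the condition $\rho_\eta^{U_\eta}$ forces that there is a $\mathbb B$-name for a member of $D_\eta$ below $\langle r^l_\eta:l<\nu\rangle$. Such a name is a $B^*_\alpha$-name in $V$ for some $\alpha$. Choose $\rho'_\eta$ deciding $\alpha$ and this name, with last index at least $\alpha$. Let $\langle x^l_\eta:l<\nu\rangle$ be the name.

By Lemma 4.2, $\rho_\mu^{U_\mu}$ forces that $\langle r^l_\mu:l<\nu\rangle$ belongs to every $D_\eta$. By density and homogeneity, $\mathfrak h(\nu)>\mu$ in $W$.

(d) Put $\mu=\theta$ and $L_\eta=\eta$. Every member of $K_0$ exceeds $\theta$, so $(\ast\ast)$ holds. Let $D_\eta$, $\eta<\theta$, name dense open subsets of $P^\theta$.

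Along the run we choose $R\ast\mathbb B$-names for a descending sequence $z_\eta\in D_\eta$. Let $e^l$ name the increasing enumeration of $z_l(l)$. We shall have
$$x^l_\eta=(e^l)^{-1}[z_\eta(l)]\qquad(l<\eta).\tag{3}$$
At step $\eta\le\theta$ define a name $y_\eta$ for an element of $P^\theta$. For $l<\eta$ let $y_\eta(l)=e^l[r^l_\eta]$. For $\eta\le l<\theta$ let $y_\eta(l)$ be a pseudo-intersection of the sets $z_\xi(l)$, $\xi<\eta$, which exists by (b).

Then $y_\eta\le z_\xi$ for all $\xi<\eta$. For coordinates $l<\xi$ this follows from Lemma 4.2 and (3). For $\xi\le l<\eta$ it holds because $y_\eta(l)\subseteq z_l(l)$.

If $\eta<\theta$, let $z_\eta$ name an extension of $y_\eta$ in $D_\eta$. The sets in (3) are infinite almost subsets of the $r^l_\eta$. Choose $\rho'_\eta$ deciding names for them, as in (c). At the end, $y_\theta$ is forced to lie in every $D_\eta$. $\square$

## 5. Proof of Proposition 2.5

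For $\kappa\in K_0$ and $i<\kappa$, let $D_{\kappa,i}\in W$ be the set of all $y\in P^{\nu_\kappa}$ which lie below the value of $\tau_\alpha(s^*)$ for some test $\tau_\alpha$ of type $(\kappa,i)$ in the generic system.

**Lemma 5.1.** *Each $D_{\kappa,i}$ is dense open.*

*Proof:* Let $\rho$ have last index $\gamma$, and let $g(s^*)$ be a $B^*_\gamma$-name for a member of $P^{\nu_\kappa}$. We may assume that each $g(s)$ names such a member. Choose a level $\ell$ of $g$ with $\ell(\kappa)>i$.

For each $\ell$-class $C$, with $s\in C$, form $B^C$ from $A=B_\gamma$ in two steps. First add a Hechler real, and use Lemma 1.4 to find $y'\le g(s)$ spread over $V^A$. The lemma applies since $B_0$ embeds into $A$. Then add new marks $c_{C,j}\subseteq y'(j)$, $j<\nu_\kappa$, as in Lemma 1.3(b). They are forced to be infinite and not to lie in $V^A$. We have $A\lhd B^C$.

Let $B_{\gamma+1}$ be the amalgam of the $B^C$ with $\operatorname{sel}_C$ constantly $1$, and let $k_{\gamma,\gamma+1}$ be the inclusion. For $s\in C$ put $\tau_{\gamma+1}(s)=\langle c_{C,j}:j<\nu_\kappa\rangle$, with type $(\kappa,i)$. Clause (R2) holds by construction. The members of a $(\kappa,i)$-fan lie in different classes, so the new test is sound by Lemma 3.1(a). Hence a guarantee for $\gamma$ is also one for $\gamma+1$.

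We have obtained an extension of $\rho$ in which $\tau_{\gamma+1}(s^*)\le g(s^*)$ is forced. The lemma follows by density. $\square$

*Proof of 2.5(a):* Suppose that $y\in\bigcap_{i<\kappa}D_{\kappa,i}$. Since $\kappa<\lambda$, there is $\beta<\lambda$ such that $y$ has a $B^*_\beta$-name $g(s^*)$, and such that for each $i$ a test witnessing $y\in D_{\kappa,i}$ occurs before $\beta$. We may assume that each $g(s)$ names a member of $P^{\nu_\kappa}$.

Choose $i<\kappa$ at least as large as the $\kappa$-components of a level of $g$ and of a guarantee for $\beta$. Let $\tau$ be the image in $B_\beta$ of the witnessing test of type $(\kappa,i)$. Then $\tau$ is sound. The function
$$b(s)=[\![\,g(s)\le\tau(s)\,]\!]\in B_\beta$$
is local and lies in $N$, and $b(s^*)\in G$. By Lemma 2.1, the set $\{s:b(s)\ne0\}$ contains an uncountable $(\kappa,i)$-fan. The function $g$ is constant on this fan.

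Since $B_\beta$ is ccc, some condition forces that infinitely many of the $b(s)$, for $s$ in the fan, belong to the generic filter. So there is a subfan $Z$ of size $n_\kappa$ with $\bigwedge_{s\in Z}b(s)\ne0$. This Boolean value forces that the $\tau(s)$, $s\in Z$, have a common lower bound. That contradicts soundness. $\square$

For the remaining clauses we use that $B_0$ forces $\mathfrak p=\mathfrak c=\chi$. Choose in $N$ a family of $B_0$-names $v_t$, $t\in{}^{<\theta}\chi_\theta$, for infinite sets with the following properties: $v_t\subseteq^*v_{t'}$ when $t'\subseteq t$, and distinct immediate successors of a node get almost disjoint sets. For $i<\theta$ let $v_i\in V[G_0]$ be the value of $v_{s^*_\theta\restriction(i+1)}$. The sequence $\langle v_i:i<\theta\rangle$ is $\subseteq^*$-decreasing.

For $\alpha<\lambda$ and $i<\theta$, let $M^\alpha_i$ be the set of reals with a $B^*_\alpha$-name $g(s^*)$, where $g\in N$ has a level $\ell$ with $\ell(\theta)\le i$. For fixed $\alpha$ these sets increase with $i$ and cover the reals of $V[G_\alpha]$. If a function $w$ and a set $y$ are in $M^\alpha_i$, then so is $w[y]$.

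**Lemma 5.2.** *For each $\alpha<\lambda$ there is $i_\alpha<\theta$ such that, for $i\ge i_\alpha$, no infinite member of $M^\alpha_i$ is almost contained in $v_i$.*

*Proof:* Let $i_\alpha$ be the $\theta$-component of a level of $k_{0\alpha}$. Suppose $i\ge i_\alpha$, and $g(s^*)$ names a counterexample, with $g$ as in the definition of $M^\alpha_i$. Put
$$b(s)=[\![\,g(s)\text{ is infinite and }g(s)\subseteq^*k_{0\alpha,s}(v_{s_\theta\restriction(i+1)})\,]\!].$$
Then $b\in N$ and $b(s^*)\ne0$. By Lemma 2.1 and the ccc, there are $s\neq s'$ in a $(\theta,i)$-fan with $b(s)\wedge b(s')\ne0$. Both $g$ and $k_{0\alpha}$ take the same value at $s$ and $s'$. But $v_{s_\theta\restriction(i+1)}$ and $v_{s'_\theta\restriction(i+1)}$ are forced to be almost disjoint, a contradiction. $\square$

*Proof of 2.5(b):* Every real of $W$ lies in $M^\alpha_i$ for some $\alpha$ and some $i\ge i_\alpha$. So $\langle v_i:i<\theta\rangle$ has no infinite pseudo-intersection. $\square$

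*Proof of 2.5(c) and (d):* If $\lambda=\theta^+$, then (c) follows from $\mathfrak c=\lambda$. So assume $\theta^+<\lambda$. For $\nu\in\{\theta,\theta^+\}$ and $f:\nu\to\theta$ put
$$D(f)=\{y\in P^\nu:\text{ for some injection }w:\omega\to\omega,\ \ w[y(l)]\subseteq^*v_{f(l)}\text{ for all }l<\nu\}.$$
This set is open. It is also dense. Indeed, any $y\in P^\nu$ lies in some $V[G_\alpha]$. By 2.4(a) there is a Cohen generic injection $w$ over that model, and then each $y(l)\cap w^{-1}[v_{f(l)}]$ is infinite.

By Proposition 2.3 and the ccc, every function from $\theta$ to $\theta$ in $W$ is bounded pointwise by one in $V$. By GCH, $V$ has only $\theta^+$ such functions.

For (c), suppose that $y\in D(f)$ for all $f\in({}^\theta\theta)^V$, with witnesses $w_f$. Choose $\alpha$ such that $V[G_\alpha]$ contains $y$ and every $w_f$. Choose $f\in V$ with $f(l)\ge l$ and $y(l)\in M^\alpha_{f(l)}$ for all $l<\theta$. For large $l$ we have $f(l)\ge i_\alpha$ and $w_f\in M^\alpha_{f(l)}$. Then $w_f[y(l)]$ contradicts Lemma 5.2. Hence $\mathfrak h(\theta)\le\theta^+$.

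For (d), fix in $V$ a sequence $\langle f_l:l<\theta^+\rangle$ which is increasing and cofinal in ${}^\theta\theta$ under eventual strict domination. For $i<\theta$ let $f^i(l)=f_l(i)$. Suppose that $y\in\bigcap_{i<\theta}D(f^i)$, with witnesses $w_i$. Choose $\alpha$ such that $V[G_\alpha]$ contains $y$ and every $w_i$.

There is $j<\theta$ such that $S=\{l:y(l)\in M^\alpha_j\}$ has size $\theta^+$. The functions $f_l$, $l\in S$, have no pointwise bound in $W$. So for some $i$ the set $\{f_l(i):l\in S\}$ is unbounded in $\theta$. Pick $l\in S$ such that $f_l(i)\ge\max(j,i_\alpha)$ and $w_i\in M^\alpha_{f_l(i)}$. Then $w_i[y(l)]$ contradicts Lemma 5.2. Hence $\mathfrak h(\theta^+)\le\theta$. $\square$

This completes the proof of the Theorem.
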